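# Restarting at every drop: a short proof of the Tzamos–Wilkens theorem on anonymous auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzamos and Wilkens proved that, for $k$-ambiguous value distributions, an anonymous decreasing price mechanism approximates the optimal revenue within a factor $(3e^2+2)k\approx 24.2k$. We give a short proof with the factor $4k+2$. The original proof must keep the mechanism from stopping early. We let it stop, restart it in the analysis, and count the restarts. The same argument gives the same factor for multi-unit and position auctions.

## 1. Introduction

### Setting

A seller has unlimited copies of a good and faces $n$ unit-demand bidders. Their values $v_i\in[a_i,b_i]\subset[0,\infty)$ are independent, and they are indexed so that $a_1\ge\dots\ge a_n$. The instance is **$k$-ambiguous** if

$$b_i<a_{i-k-1}\qquad\text{whenever } i>k+1 .$$

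We take $k\ge1$ throughout; a $0$-ambiguous instance is also $1$-ambiguous. No regularity is assumed, and atoms are allowed.

A mechanism is *truthful* if it is dominant-strategy incentive compatible and ex-post individually rational. It is *anonymous* if permuting the bids permutes the expected allocations and payments. Let $\mathrm{OPT}$ be the optimal expected revenue of a truthful mechanism, which need not be anonymous.

The **decreasing price mechanism** (DPM) of [TW] is specified by prices $p_1\ge\dots\ge p_n\ge0$. Sort the bids as $v_{(1)}\ge\dots\ge v_{(n)}$, and call an index $\ell$ *tight* if exactly $\ell$ bids are at least $p_\ell$.

- The bidder of rank $j$ wins if $v_{(\ell)}\ge p_\ell$ for all $\ell\le j$.
- If she wins, she pays $p_\ell$ for the smallest tight $\ell\ge j$. Losers pay nothing.

### Previous results

Tzamos and Wilkens [TW, Theorem 5.4] proved that on every $k$-ambiguous instance some DPM earns at least $\mathrm{OPT}/((3e^2+2)k)$. They also proved the factor $5$ for $k=1$ (Theorem 5.2), an $O(k)$ factor for multi-unit and position auctions (Theorem 5.6), and a linear lower bound for all anonymous mechanisms (Theorem 4.3).

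I know of no later proof of their upper bound and no better constant. Related work treats symmetric auctions in Bayes–Nash equilibrium [DP], or a single anonymous price under regularity assumptions [AHNPY, JL].

### What is new

**Theorem 1.** *On every $k$-ambiguous instance, some decreasing price mechanism has expected revenue at least $\mathrm{OPT}/(4k+2)$.*

Since $4k+2\le 6k$, this implies the theorem of [TW], with the same hypotheses and the same class of mechanisms.

The difficulty is that a price set too high causes a *drop*, which ends all later sales. The proof in [TW] constructs one random DPM that avoids drops with constant probability. It must balance this survival probability against the probability that bidders' payments slide down to lower prices. The resulting sum of products is estimated with exponential inequalities, two integral comparisons and Jensen's inequality.

Our proof estimates no survival probability. Its new ingredient is a pointwise restart inequality, (4) below. This shows that the revenue computed as if drops were harmless is at most

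$$(1+\text{expected number of drops})\times(\text{revenue of the best DPM}).$$

We can therefore afford $k$ drops in expectation. This lets us use the probabilities $1/(t+1)$ of reservoir sampling [V], for which the revenue calculation reduces to the mean of a uniform distribution.

We keep three ideas from [TW]: blocks of $k$ bidders, a random number of items at each price level, and a posted price for the first $2k$ bidders. Lemma 3 is a reparametrization of their Lemma 5.5, with a direct proof in place of their induction and contradiction. No result of [TW] is assumed.

Sections 2 and 3 prove Theorem 1. Section 4 extends it to position auctions. Section 5 gives the factor $9/2$ for $k=1$, the factor $2k+O(\sqrt k)$ in general, and the lower bound $k+1$.

### Standard facts

We use two classical facts about a single buyer [M, RZ]. With independent values, they apply to each bidder after fixing the other bids.

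**(F1)** In a truthful mechanism with allocations in $[0,s]$, a buyer with random value $v$ pays at most $s\cdot\sup_r r\Pr[v\ge r]$ in expectation.

**(F2)** An allocation $x(b)\ge 0$ that is nondecreasing in the bid $b$ is truthful under the payment $b\,x(b)-\int_0^b x(y)\,dy$.

Theorem 1 needs only (F1).

## 2. Two lemmas

The first lemma verifies that the DPM is a legitimate mechanism, as was shown in [TW].

**Lemma 2.** *Fix a bidder. Let $c_1\ge\dots\ge c_{n-1}$ be the other bids, put $c_n=-\infty$, and let $\ell$ be the first index with $c_\ell<p_\ell$. She wins if and only if she bids at least $p_\ell$, and then she pays $p_\ell$. Hence every DPM is well defined, truthful and anonymous, and a DPM with constant prices is a posted price.*

*Proof.* Exactly $\ell-1$ of the other bids are at least $p_\ell$. If she bids less than $p_\ell$, then her rank is at least $\ell$ and $v_{(\ell)}<p_\ell$, so she loses.

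Otherwise her rank $j$ is at most $\ell$, ranks $1,\dots,\ell$ all win, and $\ell$ is tight. No index $i$ with $j\le i<\ell$ is tight, because $v_{(i+1)}=c_i\ge p_i$. ∎

**Lemma 3.** *Let $N$ be a random variable taking values in the positive integers $g-k,\dots,g$, and let $0<f\le1$. There is a random integer $q\ge0$, independent of $N$, such that*

$$\Pr[N\le q]=f\qquad\text{and}\qquad \Pr[N<q]\le f^{1+1/k}.$$

*Proof.* Put $\varepsilon=f^{1/k}$, and let $z$ be the least integer with $\Pr[N\le z]\ge\varepsilon^{g-z}$. Then $g-k\le z\le g$, so $\Pr[N\le z]\ge f$. By minimality,

$$\Pr[N<z]<\varepsilon^{g-z+1}\le\varepsilon\Pr[N\le z].$$

Take $q=z$ with probability $f/\Pr[N\le z]$, and $q=0$ otherwise. ∎

## 3. Proof of Theorem 1

Let $r_i\in[0,b_i]$ maximize $r\Pr[v_i\ge r]$; a maximizer exists by upper semicontinuity. Let $R$ be the largest expected revenue among the finitely many DPMs with prices in $\{0,a_1,\dots,a_n,r_1,\dots,r_n\}$. Put

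$$T=\lfloor n/k\rfloor,\qquad A_t=a_{tk}\ \ (1\le t\le T),\qquad A_{T+1}=0,\qquad W=k\sum_{t=1}^T A_t .$$

The maximum of an empty set is taken to be $0$.

### Step 1: the benchmark

By (F1), bidder $i$ pays at most $r_i\Pr[v_i\ge r_i]$ in expectation in any truthful mechanism. Posting the price $r_i$ earns at least this much, so it is at most $R$. We use this bound for the first $2k$ bidders.

For $j\ge1$, bidder $2k+j$ pays at most her value, which is less than $a_{k+j-1}\le A_{\lceil j/k\rceil}$. Hence

$$\mathrm{OPT}\le 2kR+W. \tag{1}$$

### Step 2: ideal payments

For $1\le t\le T$, let $N_t$ be the number of values that are at least $A_t$. Bidders $i\le tk$ are always counted. Bidders $i>(t+1)k$ are never counted, by $k$-ambiguity. So $N_t\in\{tk,\dots,(t+1)k\}$, and $N_t$ depends only on the bidders with $tk<i\le(t+1)k$. In particular, $N_1,\dots,N_T$ are independent.

Apply Lemma 3 to each $N_t$ with $f=1/(t+1)$. Draw the resulting *quotas* $q_t$ independently of each other and of the values. Say that level $t$ **binds** if $N_t\le q_t$, and **drops** if $N_t<q_t$. By convention, level $0$ always binds and drops. Then for $0\le t\le T$,

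$$\Pr[t\text{ binds}]=\frac1{t+1},\qquad \Pr[t\text{ drops}]\le (t+1)^{-1-1/k}. \tag{2}$$

Let $L_t$ be the last binding level among $0,\dots,t$. It is uniform on $\{0,\dots,t\}$, since

$$\Pr[L_t\le \ell]=\prod_{u=\ell+1}^{t}\frac{u}{u+1}=\frac{\ell+1}{t+1}.$$

Define the *ideal payment* of rank $j\in\{1,\dots,n\}$ by

$$I_j=\max\{A_t:\ t\text{ binds and } tk\ge j\}=\sum_{t=1}^T(A_t-A_{t+1})\,\mathbf 1[j\le kL_t].$$

The two expressions agree because the indicator equals $1$ exactly from the first binding level $t\ge j/k$ onward. Summing over $j$ and using $\mathbb E L_t=t/2$ gives

$$\mathbb E\sum_{j=1}^n I_j=\sum_{t=1}^T(A_t-A_{t+1})\frac{kt}{2}=\frac W2. \tag{3}$$

### Step 3: restart at every drop

For $0\le u\le T$, let $M_u$ be the DPM that uses only the levels after $u$. Its prices are

$$p_\ell=\max\{A_w:\ u<w\le T,\ q_w\ge \ell\},$$

which are nonincreasing in $\ell$. Let $\pi^u_j\ge0$ be the payment of rank $j$ when $M_u$ is run on all $n$ bidders. We claim that for every outcome and every $j$,

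$$I_j\le\sum_{u=0}^T\mathbf 1[u\text{ drops}]\;\pi_j^u . \tag{4}$$

We may assume that $I_j=A_t$, where $t$ binds and $j\le tk\le N_t$. Let $u$ be the last level strictly before $t$ that drops, and consider $M_u$.

*Ranks $1,\dots,N_t$ all win.* Take $\ell\le N_t$ and any $w>u$ with $q_w\ge\ell$.

- If $w<t$, then $w$ does not drop, so $N_w\ge q_w\ge\ell$.
- If $w\ge t$, then $N_w\ge N_t\ge\ell$.

In both cases $v_{(\ell)}\ge A_w$. Hence $v_{(\ell)}\ge p_\ell$.

*The index $N_t$ is tight.* We have just seen that at least $N_t$ bids reach $p_{N_t}$. Since $q_t\ge N_t$, we have $p_{N_t}\ge A_t$, so at most $N_t$ bids do.

Thus rank $j$ wins and pays at least $p_{N_t}\ge A_t$, which proves (4).

### Step 4: take expectations

In a DPM, the payment of each rank is determined by the prices and by the number of bids reaching each price. So $\pi^u_j$ is a function of the pairs $(N_w,q_w)$ with $w>u$. It is therefore independent of the event that $u$ drops.

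Moreover, $\mathbb E\sum_j\pi_j^u\le R$, because the prices of $M_u$ are drawn independently of the values. Now sum (4) over $j$, take expectations, and use (2) and (3):

$$\frac W2\le R\sum_{u=0}^T\Pr[u\text{ drops}]\le R\Big(1+\int_1^\infty x^{-1-1/k}\,dx\Big)=(k+1)R. \tag{5}$$

By (1), $\mathrm{OPT}\le 2kR+2(k+1)R=(4k+2)R$. ∎

## 4. Multi-unit and position auctions

In a position auction there are slots with weights $1\ge s_1\ge\dots\ge s_n\ge0$, padded with zeros if necessary. Each bidder receives at most one slot, and slot $j$ is worth $s_jv_i$ to bidder $i$. Selling $m$ identical units is the case $s_j=\mathbf 1[j\le m]$. In this section $\mathrm{OPT}$ is the optimal truthful revenue for the given weights.

**Theorem 4.** *In every $k$-ambiguous position auction, some anonymous truthful mechanism has expected revenue at least $\mathrm{OPT}/(4k+2)$.*

*Proof.* Given a DPM, rank the bids, breaking ties by a uniformly random priority order. Give slot $j$ to rank $j$ if she wins in the DPM.

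Fix a bidder, the other bids and the priority order. Her allocation $x(b)$ is nondecreasing in her bid, and it vanishes below the price $\tau$ given by Lemma 2. With the payments of (F2), the mechanism is truthful and anonymous. A winner of rank $j$ pays at least

$$b\,x(b)-(b-\tau)\,x(b)=s_j\tau .$$

So the revenue is at least $\sum_j s_j\pi_j$, where $\pi_j$ is the DPM payment of rank $j$.

Redefine $R$ as the maximum of $\mathbb E\sum_j s_j\pi_j$ over the same finite family of DPMs. Put $S(\ell)=s_1+\dots+s_\ell$, and redefine

$$W=\sum_{j=1}^{Tk}s_jA_{\lceil j/k\rceil}=\sum_{t=1}^T(A_t-A_{t+1})\,S(kt).$$

It suffices to verify (1) and (5) for these quantities.

For (1), fact (F1) bounds the expected payment of bidder $i$ by $s_1r_i\Pr[v_i\ge r_i]$. This is at most $R$, since under the constant price $r_i$ we have $\pi_1=r_i$ whenever $v_i\ge r_i$. The bidders after the first $2k$ together pay at most the value of the slots they receive. Since $v_{2k+j}<A_{\lceil j/k\rceil}$, this is at most $W$ by the rearrangement inequality.

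For (5), the weights are nonincreasing, so $S(kL_t)\ge (L_t/t)\,S(kt)$. Therefore

$$\mathbb E\sum_j s_jI_j=\sum_{t=1}^T(A_t-A_{t+1})\,\mathbb E\,S(kL_t)\ge \frac W2 .$$

Multiplying (4) by $s_j$, summing over $j$ and taking expectations as in Step 4 gives (5). ∎

## 5. The constant

Nothing in this section is needed for Theorems 1 and 4. Write $H_{k-1}=\sum_{j=1}^{k-1}1/j$.

**Proposition 5.** *In Theorems 1 and 4, the factor $4k+2$ can be replaced by*

- *(a) $9/2$ when $k=1$;*
- *(b) $2k+2\sqrt k+2+H_{k-1}$ for every $k\ge1$.*

*Proof.* We use the notation of Section 4. Theorem 1 is the case $s_j\equiv1$.

(a) We only change the distribution of the quotas. Here $N_t\in\{t,t+1\}$. Put $y=\Pr[N_t=t]$ and $f=1/(t+1)$.

If $y\ge f$, take $q_t=t$ with probability $f/y$, and $q_t=0$ otherwise. Then level $t$ never drops.

If $y<f$, take $q_t=t+1$ with probability $(f-y)/(1-y)$, and $q_t=t$ otherwise. Then level $t$ drops with probability

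$$\frac{y(f-y)}{1-y}\le\frac{f^2}{4(1-f)}=\frac1{4t(t+1)}.$$

In both cases level $t$ binds with probability exactly $f$. The drop probabilities for $t\ge1$ sum to at most $1/4$, so (5) becomes $W/2\le\frac54R$. By (1), $\mathrm{OPT}\le\frac92R$.

(b) Put $\theta=k^{-1/2}$, and apply Lemma 3 to $N_t$ with $f_t=\theta/(t+\theta)$. The recursion $\mathbb EL_t=f_t\,t+(1-f_t)\,\mathbb EL_{t-1}$ with $L_0=0$ gives $\mathbb EL_t=t\theta/(1+\theta)$. Also,

$$\sum_{t\ge1}f_t^{1+1/k}\le\int_0^\infty\Big(\frac{\theta}{x+\theta}\Big)^{1+1/k}dx=\theta k .$$

The argument for (5) now gives

$$W\le(1+1/\theta)(1+\theta k)R=(1+\sqrt k)^2R.$$

Next we sharpen (1). For $1\le j<k$, bidder $k+1+j$, if present, has value less than $a_j$. The constant price $a_j$ shows that $R\ge S(j)a_j\ge j\,s_ja_j$. So these bidders together pay at most $\sum_j s_ja_j\le H_{k-1}R$. Hence $\mathrm{OPT}\le(k+1+H_{k-1})R+W$, and (b) follows. ∎

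Finally, a factor linear in $k$ is unavoidable. The instance below is from [TW, Section 4]. We include the argument so that both halves of the $\Theta(k)$ statement are proved here.

**Proposition 6.** *Anonymous truthful mechanisms cannot guarantee a factor smaller than $k+1$ on all $k$-ambiguous instances, even with unlimited supply.*

*Proof.* Take $n=k+1$, so that $k$-ambiguity holds vacuously. For $h>1$, let $v_i=h^i$ with probability $h^{-i}$, and $v_i=0$ otherwise. Offering the price $h^i$ to bidder $i$ shows that $\mathrm{OPT}\ge n$.

Fix an anonymous truthful mechanism. Let $x_i$ and $P_i$ be the allocation probability and expected payment of a bidder who bids $h^i$ when all others bid $0$. Define $x_0$ and $P_0$ likewise for the bid $0$. By anonymity, these numbers do not depend on her identity. Truthfulness gives $x_0\le\dots\le x_n$ and

$$P_i\le h^i(x_i-x_{i-1})+P_{i-1}\le h^i(x_i-x_{i-1})+h^{i-1}.$$

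A bidder with value $0$ pays at most $0$. So the profiles in which all other values are $0$ contribute at most $x_i-x_{i-1}+1/h$ to the expected payment of bidder $i$. Some other value is nonzero with probability at most $n/h$, and those profiles contribute at most $(n/h)\,\mathbb Ev_i=n/h$.

Summing over $i$, the revenue is at most $1+(n+n^2)/h$, which tends to $1$ as $h\to\infty$. ∎

The best possible factor for anonymous mechanisms therefore lies between $k+1$ and $2k+O(\sqrt k)$.
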